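\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\begin{center}
{\Large\bf SHORT-TIME EXISTENCE FOR THE ANOMALY FLOW\\[4pt]
WITHOUT THE NASH-MOSER THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The short-time existence theorem of Phong, Picard, and Zhang for the Anomaly
flow is given a simpler proof, under its original hypothesis. One added term
turns the flow into a strictly parabolic system with exactly the same
solutions, so that linear Schauder theory can replace the Nash-Moser theorem.
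\end{abstract}

\section{Introduction}

The Strominger system \cite{S,Hu} couples a Hermitian metric on a complex
threefold with trivial canonical bundle to a Hermitian-Einstein metric on a
holomorphic vector bundle. It comes from the heterotic string, and extends the
Calabi-Yau equation to non-K\"ahler manifolds. Early solutions are due to
Li-Yau \cite{LY} and Fu-Yau \cite{FY}. Phong, Picard, and Zhang \cite{PPZ}
introduced the Anomaly flow as a parabolic approach to this system, and its
long-time behavior has since been studied in e.g.\ \cite{PPZ1,PPZ2,BV,Su}. The
flow is only weakly parabolic. Its short-time existence was deduced in
\cite{PPZ} from Hamilton's theorem on evolution equations with an
integrability condition \cite[Theorem 5.1]{H}, which rests on the Nash-Moser
theorem. When the parameter $\alpha'$ vanishes and the initial metric is
conformally balanced, curvature and torsion identities give a strictly
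parabolic equation for the metric \cite{PPZ1,PPZ3}. For the general case, the
only proof known to us is the one through Hamilton's theorem; see also
\cite{BV,Ph}.

\smallskip
The purpose of this note is to give a direct proof in the general case. The
flow moves a $(2,2)$-form $\Psi$, starting from $\Psi_0$, in the direction of
a closed form. We subtract from its right hand side the term
\begin{equation}\label{term}
(\p^\dagger\p+\bar\p^\dagger\bar\p)(\Psi-\Psi_0),
\end{equation}
with adjoints taken in a fixed metric. The new system is strictly parabolic,
and one integration by parts shows that (\ref{term}) vanishes along its
solutions. This reduction is Lemma \ref{key} below. The only estimate for
partial differential equations that we quote is the Schauder theorem for
linear, strictly parabolic systems.

\smallskip
The closest earlier argument is Hamilton's own. In \cite[\S5]{H} he corrects
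the \emph{linearized} equation by $L^*L$, where $L$ is the integrability
condition, as one step in checking the hypotheses of the Nash-Moser theorem.
The two computations in Lemma \ref{key} are modeled on his. Our observation is
that, since $L=d$ does not depend on the unknown, they apply to the nonlinear
equation itself. The tame estimates of \cite[\S6]{H} and the Nash-Moser
theorem are then not needed. Passing to an equivalent strictly parabolic
system is the strategy of DeTurck \cite{DT}, although here there is no gauge
transformation to undo. Similar terms are used to enforce divergence
constraints in numerical work \cite{Ma}. The geometric formulas in \S3, \S4.2
and \S4.4 are due to \cite{PPZ}, and are derived again so that the proof is
complete.

\section{The Anomaly flow}

Throughout, $X$ is a compact complex threefold, $\Omega$ is a holomorphic
$(3,0)$-form without zeros, $E\to X$ is a holomorphic vector bundle, and
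$\alpha'$ is a real constant. Locally we write
$\Omega=f\,dz^1\wedge dz^2\wedge dz^3$. For Hermitian metrics
$\om=ig_{\bar kj}dz^j\wedge d\bar z^k$ on $X$ and $H$ on $E$, set
\[
\|\Omega\|_\om=|f|(\det g)^{-1/2},\qquad
R=\bar\p(g^{-1}\p g),\qquad
F=\bar\p(H^{-1}\p H)=F_{\bar kj}\,dz^j\wedge d\bar z^k,
\]
and $\Lambda F=g^{j\bar k}F_{\bar kj}$. The Anomaly flow for $(X,E)$ is
\begin{equation}\label{XE}
\begin{aligned}
\p_t(\|\Omega\|_\om\om^2)&=i\ddb\om
-\frac{\alpha'}{4}\big(\Tr(R\wedge R)-\Tr(F\wedge F)\big),\\
H^{-1}\p_tH&=-\Lambda F,
\end{aligned}
\end{equation}
with initial metrics $\om_0,H_0$. Given a smooth closed real $(2,2)$-form
$\Phi_0$, the Anomaly flow for $X$ is
\begin{equation}\label{X}
\p_t(\|\Omega\|_\om\om^2)=i\ddb\om
-\frac{\alpha'}{4}\big(\Tr(R\wedge R)-\Phi_0\big),
\end{equation}
with initial metric $\om_0$. As in \cite{PPZ}, we call $\om$ balanced if
$d(\|\Omega\|_\om\om^2)=0$. The first theorem of \cite{PPZ} collects the formal
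properties of these flows.

\begin{theorem}\label{Th1}
{\rm (a)} Equation (\ref{X}) defines a vector field, given by local
expressions, on the space of Hermitian metrics, or equivalently on the space
of positive $(2,2)$-forms. The same holds for (\ref{XE}) on the space of pairs
$(\om,H)$.

\smallskip
{\rm (b)} A smooth solution of either flow which is balanced at $t=0$ is
balanced as long as it exists.

\smallskip
{\rm (c)} Suppose that a solution of (\ref{XE}) with $\om_0$ balanced exists on
$[0,\infty)$ and converges, in $C^2$ or any stronger topology, to a pair of
metrics. Then the limit solves the Strominger system
\begin{gather*}
F\wedge\om^2=0,\qquad F^{2,0}=F^{0,2}=0,\qquad d(\|\Omega\|_\om\om^2)=0,\\
i\ddb\om=\frac{\alpha'}{4}\big(\Tr(R\wedge R)-\Tr(F\wedge F)\big).
\end{gather*}
For (\ref{X}), the limit satisfies the last two equations with $\Phi_0$ in
place of $\Tr(F\wedge F)$.
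\end{theorem}

To state the existence theorem, let $\star$ and $\langle\ ,\ \rangle$ be the
Hodge operator and the pointwise inner product of $\om$, so that
$\langle\om,\om\rangle=3$. For a real $(2,2)$-form $\psi$ and a real
$(1,1)$-form $\eta=ia_{\bar kj}dz^j\wedge d\bar z^k$, define
\begin{gather}
\tilde\star\psi=\frac{\langle\star\psi,\om\rangle\om-\star\psi}{2\|\Omega\|_\om},
\qquad Rm(\eta)=i\Tr(R\,g^{-1}a),\\
\tilde\Delta\psi=i\ddb\Big(\tilde\star\psi
-\frac{\alpha'}{2}Rm(\tilde\star\psi)\Big).
\end{gather}
The symbol $\sigma_A(\xi)$ of a linear operator $A$ at a real covector $\xi$
is obtained by replacing $\p/\p x^a$ by $\xi_a$ in the terms of top order. If
$\zeta$ denotes the $(1,0)$-part of $\xi$, then $d$ has symbol $\xi\wedge$ and
$i\ddb$ has symbol $i\zeta\wedge\bar\zeta\wedge$. Hence
$\sigma_{\tilde\Delta}(\xi)$ takes values in
\[
K_\xi=\{\psi\in\Lambda^{2,2}_{\mathbb R}:\ \xi\wedge\psi=0\}.
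\]
The operator $\tilde\Delta$ is called \emph{elliptic on closed $(2,2)$-forms}
if, for every $\xi\neq0$, all eigenvalues of $\sigma_{\tilde\Delta}(\xi)$ on
$K_\xi$ have positive real part. The following is the main theorem of
\cite{PPZ}, with uniqueness included.

\begin{theorem}\label{Th2}
Let $\om_0$ and $H_0$ be smooth Hermitian metrics on $X$ and $E$, and assume
that the operator $\tilde\Delta$ of $\om_0$ is elliptic on closed
$(2,2)$-forms. Then each of the flows (\ref{XE}) and (\ref{X}) has a smooth
solution on $X\times[0,T]$ for some $T>0$. Any two smooth solutions with these
initial data agree for a short time.
\end{theorem}

Note that $\om_0$ need not be balanced, and that nothing is assumed about
$H_0$.

\section{Proof of Theorem \ref{Th1}}

\subsection{Recovering $\om$ from $\Psi=\|\Omega\|_\om\om^2$}

A real $(2,2)$-form $\Psi$ determines a Hermitian matrix $M=(M^{j\bar k})$ by
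\[
\Psi\wedge i\,dz^j\wedge d\bar z^k
=2M^{j\bar k}\prod_{\ell=1}^3 i\,dz^\ell\wedge d\bar z^\ell,
\]
and $\Psi$ is positive when $M$ is positive definite. For
$\Psi=\|\Omega\|_\om\om^2$ we have $M=|f|(\det g)^{1/2}g^{-1}$. This relation
between positive definite matrices is inverted by
\[
g=|f|^{-2}(\det M)\,M^{-1},
\]
as substitution in either direction shows. So $\om\mapsto\Psi$ is a
diffeomorphism from the bundle of positive $(1,1)$-forms onto the bundle of
positive $(2,2)$-forms.

Its derivative is
$\delta\Psi=\|\Omega\|_\om\big(2\om\wedge\delta\om
-\frac12\langle\delta\om,\om\rangle\om^2\big)$.
Diagonalizing a real $(1,1)$-form $\eta$ gives
$\star(\om\wedge\eta)=\langle\eta,\om\rangle\om-\eta$, and in particular
$\star\om^2=2\om$. Therefore
\[
\star\delta\Psi=\|\Omega\|_\om\big(\langle\delta\om,\om\rangle\om-2\delta\om\big),
\qquad
\langle\star\delta\Psi,\om\rangle=\|\Omega\|_\om\langle\delta\om,\om\rangle,
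\]
and we conclude that
\begin{equation}\label{var}
\delta\om=\tilde\star\,\delta\Psi .
\end{equation}

\subsection{Proof of Parts (a), (b) and (c)}

Take $u=(\Psi,H)$ as the unknown in (\ref{XE}), and $u=\Psi$ in (\ref{X}). The
right hand side of the equation for $\Psi$ is a real $(2,2)$-form, and the
equation for $H$ reads
\begin{equation}\label{Heq}
\p_tH=g^{j\bar k}\big(\p_j\p_{\bar k}H-\p_{\bar k}H\,H^{-1}\p_jH\big),
\end{equation}
whose right hand side is Hermitian. By \S3.1, both flows thus have the form
$\p_tu=\cE(u)$ for a nonlinear differential operator $\cE$ of order $2$, and
(\ref{var}) converts $\p_t\Psi$ into $\p_t\om$. This is (a).

The forms $i\ddb\om$ and $\Phi_0$ are closed, and so are $\Tr(R\wedge R)$ and
$\Tr(F\wedge F)$ by the Bianchi identity. Hence, if we set $Lu=d\Psi$,
\begin{equation}\label{LE}
L\,\cE(u)=0\qquad\hbox{for every }u .
\end{equation}
So $d\Psi$ is constant in time, which gives (b).

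If $u(t)\to u_\infty$ in $C^2$, we let $t\to\infty$ in
$u(t+1)-u(t)=\int_t^{t+1}\cE(u)$ and find $\cE(u_\infty)=0$. The limit is
balanced by (b). Finally, $\Lambda F=0$ is equivalent to $F\wedge\om^2=0$, and
a Chern curvature always has type $(1,1)$. This proves (c).\qed

\section{Short-time existence and parabolicity}

Let $V$ be a real vector bundle over a closed manifold $X$, and let $U$ be an
open subset of $V$. We consider nonlinear operators
$P(u)=p(x,u,\nabla u,\nabla^2u)$, with $p$ smooth, which send sections with
values in $U$ to sections of $V$. The linearization at $u$ is denoted by
$DP(u)$, and $u_0$ is a smooth section with values in $U$. We call a linear
operator of order $2$ on $V$ \emph{elliptic} if, for every $\xi\ne0$, all
eigenvalues of its symbol have positive real part. This is an open condition
on the coefficients in the uniform norm.

The next lemma is the usual existence theorem for strictly parabolic systems.
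We derive it from the linear theory in \S4.3.

\begin{lemma}\label{std}
If $DP(u_0)$ is elliptic, then the problem $\p_tu=P(u)$, $u(0)=u_0$, has a
smooth solution on $X\times[0,T]$ for some $T>0$, and any two smooth solutions
agree for a short time.
\end{lemma}

\subsection{Reduction to a strictly parabolic system}

\begin{lemma}\label{key}
Let $\cE$ be a nonlinear operator as above, and let
$L:C^\infty(V)\to C^\infty(W)$ be a linear differential operator of order $1$
with $L\cE(u)=0$ for all $u$. Fix a volume form on $X$ and metrics on the
bundles $V$ and $W$, let $L^*$ be the formal adjoint of $L$, and set
\[
P(u)=\cE(u)-L^*L(u-u_0).
\]

{\rm (i)} The equations $\p_tu=\cE(u)$ and $\p_tu=P(u)$ have the same smooth
solutions with $u(0)=u_0$.

\smallskip
{\rm (ii)} Suppose that, for every $\xi\neq0$, all eigenvalues of
$\sigma_{D\cE(u_0)}(\xi)$ on $\ker\sigma_L(\xi)$ have positive real part. Then
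$DP(u_0)$ is elliptic.
\end{lemma}

\noindent{\it Proof.} (i) Put $z=L(u-u_0)$, so that $z(0)=0$. If
$\p_tu=\cE(u)$, then $\p_tz=0$. If $\p_tu=P(u)$, then $\p_tz=-LL^*z$, and
\[
\frac{d}{dt}\|z\|_{L^2}^2=-2\|L^*z\|_{L^2}^2\le0 .
\]
In both cases $z\equiv0$, and so $P(u)=\cE(u)$.

\smallskip
(ii) Write $S=\sigma_{D\cE(u_0)}(\xi)$ and $\ell=\sigma_L(\xi)$. Linearizing
$L\cE(u)=0$ gives $\ell S=0$. Since $L^*$ has symbol $-\ell^*$, the symbol of
$DP(u_0)$ is $S+\ell^*\ell$. Now $S$ maps the whole fiber into $K=\ker\ell$,
while $\ell^*\ell$ vanishes on $K$ and restricts to a positive definite
endomorphism of $K^\perp$. On $K\oplus K^\perp$ we therefore have
\[
S+\ell^*\ell=\begin{pmatrix}S|_K&*\\0&\ell^*\ell|_{K^\perp}\end{pmatrix},
\]
and the eigenvalues of both diagonal blocks have positive real part.\qed

\subsection{Proof of Theorem \ref{Th2}}

We use the operators $\cE$ and $L$ of \S3.2. The bundle $V$ is
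$\Lambda^{2,2}_{\mathbb R}$ for (\ref{X}), and
$\Lambda^{2,2}_{\mathbb R}\oplus{\rm Herm}(E)$ for (\ref{XE}). The set $U$
consists of the positive elements. In view of (\ref{LE}) and Lemmas \ref{std}
and \ref{key}, it only remains to check the hypothesis of Lemma \ref{key}(ii).

The curvature varies by $\delta F=\bar\p\p^H(H^{-1}\delta H)$, where $\p^H$ is
the $(1,0)$-part of the Chern connection. The Bianchi identity then gives
\[
\delta\Tr(F\wedge F)=2\Tr(F\wedge\delta F)=-2\,\ddb\Tr(FH^{-1}\delta H).
\]
For the tangent bundle, the same formula reads
$\delta\Tr(R\wedge R)=2i\ddb\,Rm(\delta\om)$. Together with (\ref{var}), this
shows that the linearization of (\ref{X}) is exactly $\tilde\Delta$. For this
flow, the required condition is thus the assumption of the theorem.

For (\ref{XE}), note that (\ref{Heq}) contains no derivatives of $\Psi$. So
the symbol of $D\cE(u_0)$ is
\[
(\delta\Psi,\delta H)\mapsto
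\Big(\sigma_{\tilde\Delta}(\xi)\delta\Psi
-\frac{\alpha'}{2}\,\zeta\wedge\bar\zeta\wedge\Tr(FH^{-1}\delta H),\ \
|\zeta|^2\delta H\Big),
\]
where $|\zeta|^2=g^{j\bar k}\zeta_j\overline{\zeta_k}>0$. This map is block
triangular on $\ker\sigma_L(\xi)=K_\xi\oplus{\rm Herm}(E)$. Its eigenvalues
there are $|\zeta|^2$ and those of $\sigma_{\tilde\Delta}(\xi)$ on $K_\xi$, so
they all have positive real part.\qed

\subsection{Proof of Lemma \ref{std}}

Nothing in this subsection is new. For non-integral $s>0$, let $c^s$ be the
little H\"older space, that is, the closure of the smooth sections over
$X\times[0,T]$ in the parabolic H\"older norm $C^{s,s/2}$. Define $c^s(X)$ in
the same way on $X$. The operator $P$ is a smooth map from an open subset of
$c^{s+2}$ to $c^s$. We quote the linear Schauder theorem for systems parabolic
in the sense of Petrovskii, due to Solonnikov \cite{So} in Euclidean space.
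For manifolds and the spaces $c^s$, see Amann \cite{A}.\footnote{The case of
a trivial bundle suffices: embed $V$ in one, and extend $A$ by
$-\nabla^*\nabla$ on the complement.}

\begin{quote}\it
Let $A$ be a linear operator of order $2$ with coefficients in $c^s$, elliptic
for each $t\in[0,T]$. Then $v\mapsto(\p_tv-Av,\,v(0))$ is an isomorphism from
$c^{s+2}$ onto $c^s\times c^{s+2}(X)$.
\end{quote}

\noindent{\it Existence.} We use a shift in time, as in \cite[\S5]{H}. Let
$\bar u=u_0+tP(u_0)$, and take $T$ so small that $\bar u$ has values in $U$
and $DP(\bar u)$ is elliptic on $[0,T]$. The error $r=\p_t\bar u-P(\bar u)$ is
smooth and vanishes at $t=0$. By the linear theorem and the inverse function
theorem in Banach spaces, the image of the map
\[
u\mapsto(\p_tu-P(u),\,u(0)),
\]
defined near $\bar u$ in $c^{5/2}$, contains a neighborhood of $(r,u_0)$ in
$c^{1/2}\times c^{5/2}(X)$. The sections
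$r_\varepsilon(t)=r(\max(t-\varepsilon,0))$ are uniformly Lipschitz and tend
uniformly to $r$ as $\varepsilon\to0$, so they tend to $r$ in $c^{1/2}$. Hence
$(r_\varepsilon,u_0)$ has a preimage $u$ for some $\varepsilon>0$. Since
$r_\varepsilon=0$ on $[0,\varepsilon]$, this $u$ solves the problem there. We
decrease $T$ so that $T\le\varepsilon$ and $DP(u)$ is elliptic on $[0,T]$.

\medskip
\noindent{\it Smoothness.} Suppose that $u\in c^{s+2}$. Given a smooth vector
field $Y$ on $X$, let $\tau_h$ be the pull-back of sections by the time $h$
flow of $Y$, using parallel transport along the flow lines. Then $u_h=\tau_hu$
tends to $u$ in $c^{s+2}$ as $h\to0$. It solves $\p_tu_h=P_h(u_h)$, where
$P_h=\tau_hP\tau_h^{-1}$ depends smoothly on $h$ and $P_0=P$. The quotient
$w_h=(u_h-u)/h$ therefore satisfies
\[
\p_tw_h-A_hw_h=\frac{P_h(u_h)-P(u_h)}{h},\qquad
A_h=\int_0^1DP\big(u+\theta(u_h-u)\big)\,d\theta .
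\]
As $h\to0$, the right hand side of the first equation converges in $c^s$, the
coefficients of $A_h$ converge in $c^s$ to those of $DP(u)$, and
$w_h(0)\to\nabla_Yu_0$ smoothly. By the linear theorem for $DP(u)$ and the
continuity of inversion, $w_h$ converges in $c^{s+2}$. Thus
$\nabla_Yu\in c^{s+2}$ for every $Y$. It follows that
$\p_tu=P(u)\in c^{s+1}$, and so $u\in c^{s+3}$. By induction, $u$ is smooth on
$X\times[0,T]$.

\medskip
\noindent{\it Uniqueness.} If $u$ and $u+w$ are smooth solutions, then
$w(0)=0$ and $\p_tw=Aw$ for small $t$, where
$A=\int_0^1DP(u+\theta w)\,d\theta$. This operator equals $DP(u_0)$ at $t=0$,
so it is elliptic for a short time. The linear theorem gives $w=0$ on that
interval.\qed

\subsection{The parabolicity condition}

For completeness, we recover the criterion of \cite{PPZ} which shows that
Theorem \ref{Th2} applies to any given $\om_0$ once $|\alpha'|$ is small.

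\begin{proposition}
Suppose that, for $\om=\om_0$ and every $\xi\ne0$, the endomorphism
\[
B_\xi\psi=-\frac{\alpha'}{2}\,i\zeta\wedge\bar\zeta\wedge
Rm\big(\langle\star\psi,\om\rangle\om-\star\psi\big)
\]
of $K_\xi$ has norm less than $|\zeta|^2$. Then the conclusion of Theorem
\ref{Th2} holds.
\end{proposition}

\noindent{\it Proof.} Let $\psi\in K_\xi$. Separating types gives
$\zeta\wedge\psi=\bar\zeta\wedge\psi=0$. We can then choose a unitary coframe
$e^j$ with $\zeta=|\zeta|e^1$ such that, writing
$\epsilon_j=ie^j\wedge\bar e^j$, we have
$\psi=\epsilon_1\wedge(a\epsilon_2+b\epsilon_3)$. In this coframe
$\star\psi=a\epsilon_3+b\epsilon_2$, and
\[
\langle\star\psi,\om\rangle\om-\star\psi
=(a+b)\epsilon_1+a\epsilon_2+b\epsilon_3 .
\]
The wedge product of this form with $i\zeta\wedge\bar\zeta$ is
$|\zeta|^2\psi$. Hence
$2\|\Omega\|_\om\,\sigma_{\tilde\Delta}(\xi)=|\zeta|^2+B_\xi$ on $K_\xi$, and
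all its eigenvalues have positive real part.\qed

\section{Remarks}

(1) {\bf The added term}

\smallskip
With the metrics induced by $\om_0$, the operator $L^*L$ is the $(2,2)$-part
of $d^\dagger d$, so the correction in Lemma \ref{key} is the term
(\ref{term}). It needs no large coefficient, because the symbol is triangular.
Subtracting $\Psi_0$ is what allows initial metrics that are not balanced.

\medskip
\noindent(2) {\bf Uniqueness on longer intervals}

\smallskip
If $\tilde\Delta$ stays elliptic on closed $(2,2)$-forms along a smooth
solution on $[0,T)$, then this solution is the only smooth one on $[0,T)$ with
its initial data. Indeed, Theorem \ref{Th2} can be applied at the last time up
to which two solutions agree.

\medskip
\noindent(3) {\bf Other flows}

\smallskip
Lemmas \ref{std} and \ref{key} together prove Hamilton's theorem whenever $L$
is a fixed linear operator with $L\cE=0$. This is the form of the theorem used
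in \cite{BV} for the flow in higher dimensions. The proof in \S4.2 also covers
the variant of (\ref{XE}) in \cite{Su}, where $\Lambda F$ is multiplied by
$(2\|\Omega\|_\om)^{-1}$. We make no claim about integrability conditions that
depend on the unknown, such as the Bianchi identity for the Ricci flow.

\begin{thebibliography}{99}
{\small

\bibitem{A} Amann, H., {\em Cauchy problems for parabolic equations in
Sobolev-Slobodeckii and H\"older spaces on uniformly regular Riemannian
manifolds}, J. Evol. Equ. 17 (2017), 51-100, arXiv:1602.02232.

\bibitem{BV} Bedulli, L. and Vezzoni, L., {\em On the stability of the anomaly
flow}, arXiv:2005.05670.

\bibitem{DT} DeTurck, D., {\em Deforming metrics in the direction of their
Ricci tensors}, J. Differential Geom. 18 (1983), 157-162.

\bibitem{FY} Fu, J.X. and Yau, S.T., {\em The theory of superstring with flux
on non-K\"ahler manifolds and the complex Monge-Amp\`ere equation},
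J. Differential Geom. 78 (2008), 369-428.

\bibitem{H} Hamilton, R.S., {\em Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982), 255-306.

\bibitem{Hu} Hull, C., {\em Compactifications of the heterotic superstring},
Phys. Lett. B 178 (1986), 357-364.

\bibitem{LY} Li, J. and Yau, S.T., {\em The existence of supersymmetric string
theory with torsion}, J. Differential Geom. 70 (2005), 143-181.

\bibitem{Ma} Marder, B., {\em A method for incorporating Gauss' law into
electromagnetic PIC codes}, J. Comput. Phys. 68 (1987), 48-55.

\bibitem{Ph} Phong, D.H., {\em Geometric flows from unified string theories},
arXiv:2304.02533.

\bibitem{PPZ} Phong, D.H., Picard, S. and Zhang, X.W., {\em Geometric flows and
Strominger systems}, Math. Z. 288 (2018), 101-113, arXiv:1508.03315.

\bibitem{PPZ1} Phong, D.H., Picard, S. and Zhang, X.W., {\em Anomaly flows},
arXiv:1610.02739.

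\bibitem{PPZ2} Phong, D.H., Picard, S. and Zhang, X.W., {\em The Anomaly flow
and the Fu-Yau equation}, arXiv:1610.02740.

\bibitem{PPZ3} Phong, D.H., Picard, S. and Zhang, X.W., {\em A flow of
conformally balanced metrics with K\"ahler fixed points}, arXiv:1805.01029.

\bibitem{So} Solonnikov, V.A., {\em On boundary value problems for linear
parabolic systems of differential equations of general form}, Proc. Steklov
Inst. Math. 83 (1965), 1-184.

\bibitem{S} Strominger, A., {\em Superstrings with torsion}, Nuclear Phys. B
274 (1986), 253-284.

\bibitem{Su} Suan, C., {\em Anomaly flow II: Estimates and long-time existence
for the coupled flow}, arXiv:2610.15009.

}
\end{thebibliography}
\end{document}
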